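# The structure of finite groups of bounded average character degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group whose irreducible characters have average degree $a$. We prove that the solvable radical of $G$ has index at most $a^{100}$ and derived length $O(\log 2a)$, and that $G$ has a nilpotent-by-abelian subgroup of index bounded in terms of $a$. The bound on the derived length answers a question of Moretó that was open even for $p$-groups. We also answer his question on quotients: $\operatorname{acd}(G/N)\le \operatorname{acd}(G)^2$ always holds, but no linear bound does. Finally, we characterize the groups of bounded average character degree, extending P. M. Neumann's theorem on commuting probability.

## 1. Introduction

Groups are finite, characters are complex, and logarithms are to base 2. Write
$$k(G)=|\operatorname{Irr}(G)|,\qquad T(G)=\sum_{\chi\in\operatorname{Irr}(G)}\chi(1),\qquad \operatorname{acd}(G)=T(G)/k(G).$$

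### Previous results

Most known results on $\operatorname{acd}(G)$ concern particular thresholds. Isaacs, Loukaki and Moretó [ILM] proved that $G$ is nilpotent if $\operatorname{acd}(G)<4/3$, supersolvable if $\operatorname{acd}(G)<3/2$, and solvable if $\operatorname{acd}(G)\le3$. Moretó and Nguyen [MN] obtained the sharp threshold $16/5$ for solvability. Ma and Yang [MY], answering a question of Aziziheris and Eivazzadeh, raised it to $14/3$ for groups with no chief factor $A_5$.

The underlying problem is to describe $G$ under an *arbitrary* bound on $\operatorname{acd}(G)$. Moretó [M, Theorem A] proved that if the solvable radical of $G$ is trivial, then $|G|$ is bounded in terms of $\operatorname{acd}(G)$. In [M, §5] he asked the following questions, which to our knowledge have remained open.

* **Question 5.1.** Is $\operatorname{acd}(G/N)$ bounded in terms of $\operatorname{acd}(G)$? Is it even at most $\operatorname{acd}(G)$?
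* **Question 5.2.** Is the index of the solvable radical at most $\operatorname{acd}(G)^4$? Even the existence of a bound is left open in [M].
* **Question 5.4.** Is the derived length of a solvable group bounded in terms of $\operatorname{acd}(G)$? This is left open there even for $p$-groups.

### New results

**Theorem A.** *There is an absolute constant $c$ with the following property. Let $G$ be a finite group with solvable radical $R$, and let $a=\operatorname{acd}(G)$.*

1. *$|G:R|\le a^{100}$.*
2. *The derived length of $R$ is at most $c\log(2a)$. If $G$ is nilpotent, it is at most $10\log a+16$.*
3. *$G$ has a characteristic subgroup $H$ such that $H'$ is nilpotent and $|G:H|\le(2a)^{c\log(2a)}$.*
4. *The Fitting height of $R$ is at most $c\log\log(4a)$.*

Part (2) answers Question 5.4. In (3), one cannot ask for $H$ itself to be nilpotent, since $\operatorname{acd}(\mathrm{AGL}_1(p))<2$ for every prime $p$. Part (4) is sharp up to the constant: the $j$-fold iterated wreath product of $S_3$ has Fitting height $2j$ and order $6^{(3^j-1)/2}$.

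The proof rests on three further theorems, none of which uses the classification of finite simple groups. The first answers both parts of Question 5.1.

**Theorem B.** *If $N\trianglelefteq G$, then $\operatorname{acd}(G/N)\le\operatorname{acd}(G)^2$. The ratio $\operatorname{acd}(G/N)/\operatorname{acd}(G)$ is unbounded, even for solvable groups.*

**Theorem C.** *Let $a=\operatorname{acd}(G)$, and let $N$ be the intersection of the kernels of the irreducible characters of $G$ of degree at most $400a^8$. Let $M\le N$ be normal in $G$. If $M$ is nilpotent, its class is less than $33a^2$. If $M$ is solvable, its derived length is less than $33a^2$.*

**Theorem D.** *There is a function $f$ with the following property. Let $d\ge2$ be an integer, and suppose that $G$ has at least $\delta k(G)$ irreducible characters of degree at most $d$, where $\delta>0$. Then $G$ has a subgroup $K$ with*
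$$|G:K|\le f(d)\qquad\text{and}\qquad |K:K'|\ge\delta^2k(G)/f(d).$$
*For solvable groups one can take $f(d)=d^{O(\log d)}$.*

Theorem D says that there is essentially one way to have bounded average degree: in some subgroup of bounded index, the linear characters must make up a positive proportion of the degree sum.

**Corollary E.** *A family of finite groups has bounded average character degree if and only if there is a constant $m$ such that every member has a subgroup $K$ of index at most $m$ with $T(K)\le m|K:K'|$.*

Theorem D also contains P. M. Neumann's theorem [N] that a group with $k(G)\ge\varepsilon|G|$ has a subgroup of bounded index whose derived subgroup has bounded order. Indeed, such a group has $\operatorname{acd}(G)\le\varepsilon^{-1/2}$ by Cauchy–Schwarz. Taking $d=\lceil2\varepsilon^{-1/2}\rceil$ and $\delta=1/2$ gives $|K'|\le4f(d)/\varepsilon$.

We do not obtain the exponent $4$ proposed in Question 5.2. We also do not know whether the bound in A(2) can be lowered to the order of A(4), or whether the bound in A(3) can be made polynomial.

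### Standard facts

If $H\le G$ has index $m$, then
$$T(H)\le T(G)\le mT(H),\qquad k(H)/m\le k(G)\le mk(H).\tag{1.1}$$
The first pair follows from Frobenius reciprocity. For the second pair, and for the inequality $k(G)\le k(N)k(G/N)$ when $N\trianglelefteq G$, see [Ga]. By Markov's inequality, at least half of the irreducible characters of $G$ have degree at most $2\operatorname{acd}(G)$.

We use the following results on solvable groups.

**(S1)** (Pálfy–Wolf; see [MW, §3].) If a solvable group $K$ acts faithfully and completely reducibly on a finite module $V$, then $|K|\le|V|^{9/4}$. Hence a solvable primitive permutation group of degree $m$ has order at most $m^{13/4}$. Also, any solvable permutation group of degree $n$ has order at most $3^n$ (Dixon).

**(S2)** (Suprunenko's structure theory [S] together with (S1); see also [MW, §§1–3].) A finite solvable primitive subgroup $L$ of $\mathrm{GL}_m(\mathbb C)$ satisfies $|L:Z(L)|\le m^{13/2}$. Next, let $W$ be a finite vector space over a prime field, and let $L$ be a primitive maximal solvable subgroup of $\mathrm{GL}(W)$. Then $W$ can be identified with some $\mathbb F_q^{\,e}$ so that $L$ acts semilinearly, contains the scalar group $U=\mathbb F_q^\times$, and satisfies $|C_L(U):U|\le e^{13/2}$.

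**(S3)** A solvable linear group of degree $n$ has derived length $O(\log 2n)$ [D]. A solvable group of order $m$ has derived length $O(\log\log 4m)$ [Gl].

## 2. Nonnegative characters and quotients

For a character $\Psi$ of $G$ and a set $Y\subseteq\operatorname{Irr}(G)$, put
$$\ell_Y(\Psi)=\sum_{\rho\in Y}[\Psi,\rho],\qquad s(\Psi)=\sum_{\rho\in\operatorname{Irr}(G)}\frac{[\Psi,\rho]}{\rho(1)},\qquad T(Y)=\sum_{\rho\in Y}\rho(1).$$
Write $\ell(\Psi)$ when $Y=\operatorname{Irr}(G)$.

**Lemma 2.1.** *Let $\Psi$ be a character of $G$ with nonnegative real values. Let $X,Y\subseteq\operatorname{Irr}(G)$, and suppose that all irreducible constituents of $\rho\xi$ lie in $Y$ whenever $\rho\in Y$ and $\xi\in X$. Then*
$$\ell_Y(\Psi)\sum_{\xi\in X}\frac1{\xi(1)}\le s(\Psi)\,T(Y).\tag{2.1}$$
*In particular,*
$$\ell(\Psi)\le\operatorname{acd}(G)^2\,s(\Psi).\tag{2.2}$$

*Proof.* Let $\varphi=\sum_{\xi\in\operatorname{Irr}(G)}\xi/\xi(1)$. By Frobenius's formula, $|G|\varphi(g)$ is the number of pairs $(x,y)$ with $[x,y]=g$. So $\Psi\varphi$ is a nonnegative function on $G$, with mean $[\Psi,\varphi]=s(\Psi)$. Since $|\sigma(g)|\le\sigma(1)$, we get
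$$[\Psi\varphi,\sigma]\le s(\Psi)\sigma(1)\qquad\text{for all }\sigma\in\operatorname{Irr}(G).$$
Sum this over $\sigma\in Y$. In the expansion
$$\Psi\varphi=\sum_{\rho,\xi}\frac{[\Psi,\rho]}{\xi(1)}\,\rho\xi,$$
all coefficients are nonnegative, and each product $\rho\xi$ with $\rho\in Y$ and $\xi\in X$ has a constituent in $Y$. This gives (2.1).

For (2.2), take $X=Y=\operatorname{Irr}(G)$. By Cauchy–Schwarz,
$$\sum_\xi\frac1{\xi(1)}\ge\frac{k(G)^2}{T(G)}=\frac{T(G)}{\operatorname{acd}(G)^2}.\qquad\square$$

**Proof of Theorem B.** Let $\Psi$ be the regular character of $G/N$, viewed as a character of $G$. Then $\ell(\Psi)=T(G/N)$ and $s(\Psi)=k(G/N)$, so (2.2) is the required inequality.

For the second assertion, let $K=\mathrm{AGL}_1(49)$. Its irreducible characters are 48 linear characters and one character of degree 48. Let $H=K\rtimes C_2$, where $C_2$ acts by the field automorphism $x\mapsto x^7$. This automorphism fixes exactly six linear characters of $K$. So $H$ has 12 irreducible characters of degree 1, 21 of degree 2, and two of degree 48. Thus $\operatorname{acd}(H)=150/35=60/14$.

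Let $G=C_3\rtimes H$, where $K$ centralizes $C_3$ and $H\setminus K$ inverts it. The irreducible characters of $G$ that are nontrivial on $C_3$ have degrees $2\psi(1)$, one for each $\psi\in\operatorname{Irr}(K)$. Hence
$$\operatorname{acd}(G)=\frac{150+192}{35+49}=\frac{57}{14}.$$
Since $\operatorname{acd}$ is multiplicative on direct products, the quotient $H^n$ of $G^n$ gives the ratio $(60/57)^n$. $\square$

**Proof of Theorem A(1).** Let $H=G/R$, which we may assume is nontrivial. We estimate $k(H)$ in the manner of [GR, Theorem 9]. Let $S_1\times\dots\times S_n$ be the socle of $H$, with each $S_i$ nonabelian simple. Let $B$ be the kernel of the action of $H$ on these factors, and put $P=H/B$.

The subgroups $C_B(S_1\cdots S_i)$, for $0\le i\le n$, form a normal series of $B$ with almost simple factors. Every almost simple group $A$ satisfies $k(A)\le|A|^{0.41}$ [FG, Proposition 5.3]. Hence $k(B)\le|B|^{0.41}$.

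A permutation group of degree $n\ge4$ has at most $5^{(n-1)/3}$ conjugacy classes [GM]. So $k(P)\le5^{n/3}$ for every $n$. As $|B|\ge60^n$, this gives $k(P)\le|B|^{0.132}$. Together with $k(P)\le|P|$, we obtain
$$k(H)\le|B|^{0.41}\,|P|^{0.48}\,|B|^{0.132\cdot0.52}\le|H|^{0.48}.$$
Since $T(H)\ge|H|^{1/2}$, we have $\operatorname{acd}(H)\ge|H|^{1/50}$. Theorem B now gives $|H|\le a^{100}$. $\square$

## 3. Bounding the length of normal series

In this section $a=\operatorname{acd}(G)$, $D=400a^8$, and $N$ is as in Theorem C. We show that every $G$-invariant section of $N$ that is not central in $N$ accounts for a fixed proportion of $T(G)$.

**Proposition 3.1.** *Let $L\le M\le N$ be normal subgroups of $G$ with $[M,N]\not\le L$. Then*
$$T(G/L)-T(G/M)\ge\frac{T(G)}{16a^2}.$$

*Proof.* Let $Y=\operatorname{Irr}(G/L)\setminus\operatorname{Irr}(G/M)$, so that the left side is $T(Y)$. Choose $\chi\in\operatorname{Irr}(G/L)$ with $[M,N]\not\le\ker\chi$. Put $n=\chi(1)$, and let $U$ be a unitary representation affording $\chi$.

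Let $E$ be the space of complex $n\times n$ matrices, with inner product $\langle A,B\rangle=\operatorname{tr}(AB^*)/n$. Each $U(g)$ is a unit vector. The group $G$ acts unitarily on $E$ by conjugation, with character $\Psi=\chi\bar\chi$. Put
$$m_\rho=[\Psi,\rho],\qquad s=s(\Psi)>0,\qquad\varepsilon=D^{-1/2}=\frac1{20a^4}.$$
By (2.2), $\ell(\Psi)\le a^2s$. We will show that $\ell_Y(\Psi)\ge s/4$ by estimating in two ways the function
$$F(g)=\mathbb E_h\,\Psi([g,h]).$$
Here and below $\mathbb E$ denotes the average over $G$.

*Step 1: the fixed space $E^M$ is small.* The span of $U(M)$ is a $G$-submodule of $E$ on which $N$ acts nontrivially. By the definition of $N$, its dimension exceeds $D$.

By Clifford's theorem, $\chi_M=e(\theta_1+\dots+\theta_t)$ with distinct conjugate irreducible characters $\theta_i$. The span of $U(M)$ has dimension $t\theta_1(1)^2$, while $\dim E^M=e^2t$. The product of these two numbers is $n^2$. Therefore $\dim E^M\le\varepsilon^2n^2$.

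*Step 2: projections.* The Schur orthogonality relations give
$$\mathbb E_g|\langle U(g),A\rangle|^2=\|A\|^2/n^2\qquad(A\in E).$$
So the squared norm of the projection of $U(g)$ onto a subspace $W$ has mean $\dim W/n^2$.

Let $q_\rho(g)$ be this squared norm when $W$ is the $\rho$-isotypic component of $E$, and let $q(g)$ be the squared norm when $W=E^M$. Then
$$\mathbb E\,q_\rho=m_\rho\rho(1)/n^2,\qquad\mathbb E\,q\le\varepsilon^2.\tag{3.1}$$
Let $\Omega=\{g\in G:q(g)\le\varepsilon\}$. By Markov's inequality, $|G\setminus\Omega|\le\varepsilon|G|$.

*Step 3: an upper bound.* For a vector $v$ in a unitary $G$-module, with isotypic components $v_\rho$, we have
$$\mathbb E_h|\langle v^h,v\rangle|^2\le\sum_\rho\frac{\|v_\rho\|^4}{\rho(1)}.\tag{3.2}$$
To see this, write $v_\rho=\sum_jv_j$ with the $v_j$ in mutually orthogonal irreducible submodules. By Schur orthogonality, the function $h\mapsto\langle v_j^h,v_j\rangle$ has $L^2$-norm $\|v_j\|^2\rho(1)^{-1/2}$. Apply the triangle inequality within each isotypic component, and use orthogonality between different components.

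Since $\Psi([g,h])=n^2|\langle U(g)^h,U(g)\rangle|^2$, inequality (3.2) gives
$$F(g)\le n^2\sum_\rho\frac{q_\rho(g)^2}{\rho(1)}.$$
We always have $q_\rho\le1$. A constituent $\rho$ of $\Psi$ outside $Y$ is trivial on $M$, so it satisfies $q_\rho\le q\le\varepsilon$ on $\Omega$. By (3.1),
$$\mathbb E(F\,1_\Omega)\le\ell_Y(\Psi)+\varepsilon\ell(\Psi)\le\ell_Y(\Psi)+\varepsilon a^2s.\tag{3.3}$$

*Step 4: a lower bound.* For irreducible $\rho$, Schur's lemma gives $\mathbb E_h\,\rho([g,h])=|\rho(g)|^2/\rho(1)$. Thus
$$F(g)\ge F_0(g):=\sum_{\rho(1)\le2a^2}\frac{m_\rho}{\rho(1)}|\rho(g)|^2.$$
We have $0\le F_0\le4a^4s$, and
$$\mathbb E\,F_0\ge s-\frac{\ell(\Psi)}{2a^2}\ge\frac s2.$$
Hence $\mathbb E(F\,1_\Omega)\ge s/2-4a^4\varepsilon s$. Comparing this with (3.3) gives
$$\ell_Y(\Psi)\ge\left(\tfrac12-5a^4\varepsilon\right)s=s/4.$$

*Step 5: conclusion.* Let $X$ be the set of irreducible characters of degree at most $2a$. Then
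$$\sum_{\xi\in X}\frac1{\xi(1)}\ge\frac{k(G)}{4a}=\frac{T(G)}{4a^2}.$$
Every $\xi\in X$ is trivial on $N$. So for $\rho\in Y$, the product $\rho\xi$ is trivial on $L$, and its restriction $\xi(1)\rho_M$ to $M$ has no trivial constituent. All constituents of $\rho\xi$ therefore lie in $Y$. Now (2.1) gives $T(Y)\ge T(G)/(16a^2)$. $\square$

**Proof of Theorem C.** Suppose that $N\ge M_0\ge\dots\ge M_r$ are normal subgroups of $G$ with $[M_{i-1},N]\not\le M_i$ for each $i$. Summing Proposition 3.1 over $i$ gives $r<16a^2$.

If $M$ is nilpotent of class $b$, apply this to the terms $M_i=\gamma_{2i+1}(M)$ of the lower central series, for $0\le i\le\lfloor b/2\rfloor$. If $M$ is solvable of derived length $b$, apply it to $M_i=M^{(2i)}$ in the same range. In both cases $b<32a^2+1\le33a^2$. $\square$

Together with (S3), Theorem C already bounds the derived length of a solvable group by $O(a^2)$, which answers Question 5.4. For nilpotent groups it gives the logarithmic bound at once.

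**Proof of Theorem A(2) for nilpotent groups.** An irreducible character of degree $n$ is induced from a linear character of a subgroup of index $n$. This subgroup is subnormal, so it contains $G^{(j)}$ for $j=\lfloor\log n\rfloor$. Hence $G^{(j+1)}$ lies in the kernel of the character.

So $G/N$ has derived length at most $\log(400a^8)+1$. By Theorem C, $N$ has derived length at most $\log(33a^2)+1$. The sum is at most $10\log a+16$. $\square$

## 4. From small degrees to linear characters

We now prove Theorem D. Many products of characters of small degree have a constituent of small degree. We show that in any such product, one factor has a linear constituent on a subgroup taken from a short list determined by the other factors. Counting then shows that one subgroup serves for many characters.

Choose a nondecreasing function $J$ with this property: for every $H\le G$ and $\pi\in\operatorname{Irr}(H)$, the restriction of $\pi$ to some subgroup of index at most $J(\pi(1))$ in $H$ has a linear constituent. By Jordan's theorem [I1, Theorem 14.12], one function $J$ works for all finite groups. For solvable groups we can take $J(x)=x^7$: write $\pi$ as induced from a primitive character and apply (S2).

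Fix $d\ge2$, and put
$$Q=d\,J(d^2),\qquad r=\lfloor\log d\rfloor.$$

**Lemma 4.1.** *Let $H\le G$, and let $\pi\in\operatorname{Irr}(H)$ be nontrivial with $\pi(1)\le d^2$. There is a subgroup $H[\pi]$ of index at most $Q$ in $H$ with the following property. If $\sigma\in\operatorname{Irr}(H)$ has degree at most $d$ and $\pi$ is a constituent of $\sigma\bar\sigma$, then $\sigma$ is reducible on $H[\pi]$.*

*Proof.* Choose $K\le H$ of index at most $J(d^2)$ such that $\pi_K$ has a linear constituent $\mu$.

If $\mu$ has order at most $d$, put $H[\pi]=\ker\mu$. On this subgroup, $\sigma\bar\sigma$ contains the trivial character at least twice, once from $1_H$ and once from $\pi$. So $\sigma$ is reducible there.

If $\mu$ has order greater than $d$, put $H[\pi]=K$. Suppose that $\sigma_K$ is irreducible. Since $\mu$ occurs in $\sigma_K\bar\sigma_K$, we have $\mu\sigma_K=\sigma_K$. Taking determinants gives $\mu^{\sigma(1)}=1$, a contradiction. $\square$

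Fix one such subgroup $H[\pi]$ for every pair $(H,\pi)$.

**Lemma 4.2.** *Let $H\le G$, and let $\tau$ be a character of $H$ of degree at most $d^2$. There is a family $\mathcal L(H,\tau)$ of at most $d^{4r}$ subgroups, each of index at most $Q^r$ in $H$, with the following property. If $\psi\in\operatorname{Irr}(H)$ has degree at most $d$ and $\psi\bar\psi$ is a summand of $\tau\bar\tau$, then $\psi$ has a linear constituent on some member of $\mathcal L(H,\tau)$.*

*Proof.* A *step* from a subgroup $K\le H$ either leaves $K$ unchanged or replaces it by $K[\pi]$, where $\pi$ is a nontrivial irreducible constituent of $(\tau\bar\tau)_K$ of degree at most $d^2$. There are at most $d^4$ choices at each step. Let $\mathcal L(H,\tau)$ consist of the subgroups reached from $H$ in $r$ steps.

Suppose that $\psi_1$ is a nonlinear irreducible constituent of $\psi_K$. Choose a nontrivial irreducible constituent $\pi$ of $\psi_1\bar\psi_1$. It occurs in $(\tau\bar\tau)_K$. By Lemma 4.1, $\psi_1$ has a constituent on $K[\pi]$ of degree at most $\psi_1(1)/2$. Starting from $\psi$, we reach a linear constituent in at most $r$ steps. $\square$

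**Proof of Theorem D.** Let $X$ be the set of irreducible characters of $G$ of degree at most $d$, and let $n$ be the odd member of $\{r+1,r+2\}$. Call $(\chi_1,\dots,\chi_n)\in X^n$ *good* if $\chi_1\cdots\chi_n$ has a constituent in $X$. Let $\nu$ be the number of good tuples.

*A lower bound for $\nu$.* This is the analogue of the usual energy estimate in additive combinatorics. The character $\gamma=\sum_{\chi\in X}\chi$ is real-valued. Write $n+1=2m$. All constituents of $\gamma^m$ have degree at most $d^m$, so Cauchy–Schwarz gives
$$|X|^{2m}\le\gamma(1)^{2m}\le k(G)\,d^{2m}\,[\gamma^m,\gamma^m].$$
On the other hand,
$$[\gamma^m,\gamma^m]=[\gamma^n,\gamma]=\sum_{X^n}[\chi_1\cdots\chi_n,\gamma]\le d^n\nu.$$
Therefore
$$\nu\ge\frac{|X|^{n+1}}{k(G)\,d^{2n+1}}.\tag{4.1}$$

*The structure of a good tuple.* Fix a good tuple, and put $\Theta=\prod_j\chi_j$ and $\Theta_i=\prod_{j\ne i}\chi_j$. We construct subgroups $H_i$ and irreducible constituents $\sigma_i$ of $\Theta_{H_i}$ such that
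$$|G:H_i|\le Q^{i-1},\qquad\sigma_i(1)\le d/2^{i-1}.$$
Start with $H_1=G$ and a constituent $\sigma_1\in X$ of $\Theta$.

Given $H_i$ and $\sigma_i$, choose irreducible constituents $\psi$ of $(\chi_i)_{H_i}$ and $\tau$ of $(\Theta_i)_{H_i}$ such that $\sigma_i$ occurs in $\psi\tau$. Equivalently, $\tau$ occurs in $\sigma_i\bar\psi$. If $\sigma_i\bar\psi$ is irreducible, stop. Otherwise
$$[\sigma_i\bar\sigma_i,\psi\bar\psi]=[\sigma_i\bar\psi,\sigma_i\bar\psi]\ge2,$$
so $\sigma_i\bar\sigma_i$ and $\psi\bar\psi$ share a nontrivial irreducible constituent $\pi$. Put $H_{i+1}=H_i[\pi]$. By Lemma 4.1, the restriction of $\sigma_i$ to $H_{i+1}$ has an irreducible constituent $\sigma_{i+1}$ of at most half its degree.

The process stops if $\sigma_i$ is linear, so it stops at some $i\le r+1\le n$. At that point $\tau=\sigma_i\bar\psi$. Thus $\tau(1)\le d^2$, and $\psi\bar\psi$ is a summand of $\tau\bar\tau$. By Lemma 4.2, $\chi_i$ has a linear constituent on some member of $\mathcal L(H_i,\tau)$.

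*An upper bound for $\nu$.* Fix the stopping index $i$ and the characters $\chi_j$ with $j\ne i$. For $j<i$, the subgroup $H_{j+1}$ is determined by $H_j$ and an irreducible constituent of $(\chi_j\bar\chi_j)_{H_j}$. So there are at most $d^{2n}$ possibilities for $H_i$. For each of these there are at most $\Theta_i(1)\le d^n$ possibilities for $\tau$.

We therefore have a list of at most $d^{7n}$ subgroups, each of index at most $Q^{2r}$ in $G$. This list does not depend on $\chi_i$, and $\chi_i$ must have a linear constituent on one of its members.

Let $\Lambda$ be the maximum of $|K:K'|$ over all subgroups $K$ of index at most $Q^{2r}$. For each such $K$, Frobenius reciprocity shows that at most $Q^{2r}\Lambda$ irreducible characters of $G$ have a linear constituent on $K$. Hence
$$\nu\le n\,|X|^{n-1}d^{7n}Q^{2r}\Lambda.$$
Comparing with (4.1), and setting $f(d)=n\,d^{9n+1}Q^{2r}$, we obtain
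$$\Lambda\ge\frac{|X|^2}{k(G)f(d)}\ge\frac{\delta^2k(G)}{f(d)}.$$
For solvable groups $Q=d^{15}$, so $f(d)=d^{O(\log d)}$. $\square$

**Proof of Corollary E.** Let $a=\operatorname{acd}(G)$, and apply Theorem D with $d=\lceil2a\rceil$ and $\delta=1/2$. The resulting subgroup $K$ satisfies
$$|G:K|\le f(d),\qquad T(K)\le T(G)=a\,k(G)\le4a\,f(d)\,|K:K'|.\tag{4.2}$$
Conversely, suppose that $|G:K|\le m$ and $T(K)\le m|K:K'|$. Then $\operatorname{acd}(K)\le m$, and (1.1) gives $\operatorname{acd}(G)\le m^3$. $\square$

## 5. Solvable groups with many linear characters

We need two more published results.

* (Aschbacher–Guralnick [AG].) If $K$ acts faithfully and completely reducibly on a nonzero finite vector space $V$, then $|K:K'|<|V|$.
* (Lucchini–Sabatini–Spiga [LSS].) A transitive permutation group $P$ of degree $n\ge2$ satisfies $|P:P'|\le4^{n/\sqrt{\log n}}$.

We repeatedly use the inequality $|K:K'|\le|C:C'|\cdot|K/C:(K/C)'|$ for $C\trianglelefteq K$.

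**Lemma 5.1.** *There is an absolute constant $\varepsilon_0>0$ such that $|K:K'|\le|V|^{1-\varepsilon_0}$ whenever $V$ is a finite vector space over a prime field and $K\le\mathrm{GL}(V)$ is solvable, irreducible and nonabelian.*

*Proof.* By the strict inequality in [AG], it suffices to treat sufficiently large $|V|$.

Write $V=W_1\oplus\dots\oplus W_n$, where $K$ permutes the summands transitively and the stabilizer of $W_1$ acts primitively on $W_1$. We allow $n=1$. Then $K\le L\wr P$, where $L$ is a primitive maximal solvable subgroup of $\mathrm{GL}(W_1)$ and $P$ is the transitive group induced by $K$ on the summands.

Use the notation of (S2), and put $w=|W_1|=q^e$. Then $|L:U|\le e^{13/2}\log q\le(\log w)^7$. So $A=K\cap U^n$ is an abelian normal subgroup of $K$ with
$$|K:A|\le\bigl(3(\log w)^7\bigr)^n.$$

We claim that some $g\in K$ satisfies $|C_A(g)|\le|V|^{1/2}$.

* If $n\ge2$, choose $g$ fixing no summand. An element of $U^n$ centralized by $g$ is determined by one coordinate from each cycle, and there are at most $n/2$ cycles.
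* If $n=1$ and $e\ge2$, then $|A|<q\le|V|^{1/2}$.
* If $n=e=1$, then $K\not\le U$ because $K$ is nonabelian. So some $g\in K$ induces a nontrivial automorphism of $\mathbb F_q$, and $C_A(g)$ lies in a proper subfield.

Since $|A:A\cap K'|\le|A:[A,g]|=|C_A(g)|$, it follows that
$$|K:K'|\le\bigl(3w^{1/2}(\log w)^7\bigr)^n.$$
This is at most $|V|^{3/4}$ when $w\ge w_0$, for a suitable absolute constant $w_0$.

Suppose that $w<w_0$, so that $n$ is large. For $0\le j\le n$, let $B_j$ be the subgroup of $K\cap L^n$ acting trivially on $W_1,\dots,W_j$. These subgroups are subnormal in $K$. By Clifford's theorem, $B_{j-1}/B_j$ acts faithfully and completely reducibly on $W_j$. For large $n$, the two quoted results give
$$|K:K'|\le4^{n/\sqrt{\log n}}(w-1)^n\le(1-1/w_0)^{n/2}\,|V|.$$
As $|V|\le w_0^n$, this has the required form. $\square$

**Lemma 5.2.** *Put $\eta=4\varepsilon_0/9$. Let a solvable group $K$ act faithfully and completely reducibly on a finite module $V$, possibly of mixed characteristic. Then $K$ has an abelian subgroup $A$ with*
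$$|K:K'|\,|K:A|^\eta\le|V|.$$

*Proof.* We use induction on $|V|$. If $K$ is abelian, take $A=K$. Its image on each irreducible summand is smaller than that summand, so $|K|\le|V|$.

Otherwise write $V=V_1\oplus V_2$, where $V_1$ is irreducible and the group $K_1=K/C_K(V_1)$ is nonabelian. By Lemma 5.1 and (S1),
$$|K_1:K_1'|\,|K_1|^\eta\le|V_1|.$$
The normal subgroup $C=C_K(V_1)$ acts faithfully and completely reducibly on $V_2$. By induction, it has an abelian subgroup $A$ with $|C:C'|\,|C:A|^\eta\le|V_2|$. Multiply the two inequalities. $\square$

Put $\beta(G)=T(G)/|G:G'|$, and write $\mathbf F(G)$ for the Fitting subgroup.

**Proposition 5.3.** *If $G$ is solvable, then $G/\mathbf F(G)$ has an abelian subgroup of index at most $\beta(G)^{1/\eta}$.*

*Proof.* First, $\beta(G/M)\le\beta(G)$ for every $M\trianglelefteq G$. Indeed, choose $|MG':G'|$ linear characters $\lambda$ of $G$ with distinct restrictions to $M$. The products $\lambda\chi$ with $\chi\in\operatorname{Irr}(G/M)$ are distinct irreducible characters. So $T(G)\ge|MG':G'|\,T(G/M)$, as required.

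By Gaschütz's theorem [MW, Theorem 1.12], $G/\Phi(G)=V_0\rtimes K$, where $K\cong G/\mathbf F(G)$ acts faithfully and completely reducibly on $V_0$. Factoring out the trivial summands of $V_0$ gives a quotient $V\rtimes K$ in which $V=[V,K]$ is still faithful.

The abelianization of $V\rtimes K$ has order $|K:K'|$, and $T(V\rtimes K)\ge T(V)=|V|$. Hence $|V|\le\beta(G)\,|K:K'|$. Now apply Lemma 5.2. $\square$

## 6. Completion of the proof of Theorem A

**Lemma 6.1.** *Every subgroup $K$ of a solvable group $G$ contains a subnormal subgroup $S$ of $G$ with $|G:S|\le|G:K|^{13/4}$.*

*Proof.* We may assume that $K<G$. Let $M\ge K$ be a maximal subgroup of $G$, of index $m$, and let $C$ be its core. By (S1), $|G:C|\le m^{13/4}$. Also $|C:C\cap K|\le|M:K|=|G:K|/m$. Apply induction to the subgroup $C\cap K$ of $C$. $\square$

Part (1) and the nilpotent case of (2) have already been proved. By (1) and (1.1),
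$$\operatorname{acd}(R)\le|G:R|\,a\le a^{101}.$$
Since $R$ is characteristic and has index at most $a^{100}$, it suffices, after changing $c$, to prove (2)–(4) for solvable $G$. Assume from now on that $G$ is solvable, and put $F=\mathbf F(G)$. Call a quantity *small* if it is at most $(2a)^{O(\log 2a)}$.

**Part (3).** By (4.2) and the solvable case of Theorem D, there is a subgroup $K$ such that $|G:K|$ and $T(G)/|K:K'|$ are small. By Lemma 6.1, $K$ contains a subnormal subgroup $S$ of $G$ of small index. Since
$$T(S)\le T(G)\qquad\text{and}\qquad|S:S'|\ge|K:K'|/|K:S|,$$
the number $\beta(S)$ is small. By Proposition 5.3, $S/\mathbf F(S)$ has an abelian subgroup of small index.

As $S$ is subnormal, $\mathbf F(S)=S\cap F$. Thus $S/\mathbf F(S)\cong SF/F$, and $G/F$ has an abelian subgroup of small index $m$. By the Chermak–Delgado theorem [I2, Theorem 1.41], $G/F$ has a characteristic abelian subgroup $H/F$ of index at most $m^2$. Then $H$ is characteristic in $G$, its index is small, and $H'\le F$ is nilpotent.

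**Part (4).** Since $H/F$ is abelian and $|G:H|$ is small, (S3) shows that $G/F$ has derived length $O(\log\log 4a)$. The Fitting height of $G$ exceeds this derived length by at most one.

**Part (2).** Let $N$ be as in Theorem C. The group $G/N$ is a subdirect product of solvable linear groups of degree at most $400a^8$. By (S3), its derived length is $O(\log 2a)$. The same bound holds for $G/F$, and hence for $G/(F\cap N)$.

Finally, $F\cap N$ is a nilpotent normal subgroup of $G$ contained in $N$. By Theorem C its class is less than $33a^2$, so its derived length is at most $\log(33a^2)+1$. Therefore $G$ has derived length $O(\log 2a)$. $\square$
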